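\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{embedding}{Embedding Lemma}
\newtheorem*{truncation}{Truncation Lemma}
\newtheorem*{squareroot}{Square Root Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tp}{{\mathsf T}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\sxc}{sxc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\COR}{COR}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\rkpsd}{rk_{psd}}

\title{Extension Complexity of Sparse Locally Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

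\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which sparse graphs with few short odd cycles have independent set polytopes of extension complexity $2^{\Omega(n)}$. The bound holds, even for approximate semidefinite formulations, unless deleting $o(n)$ nodes leaves only components that are bipartite or have $o(n)$ nodes. In that case a linear formulation of size $2^{o(n)}$ exists. In particular, the bound holds for all non-bipartite Ramanujan graphs of fixed degree, including explicit cubic graphs of logarithmic girth. Earlier bounds of this strength concerned graphs designed for the purpose.
\end{abstract}

\section{Introduction}

Some polytopes with exponentially many facets are shadows of much simpler objects. The \emph{extension complexity} $\xc(P)$ is the least number of inequalities in a polyhedron that projects onto $P$. Its semidefinite analogue $\sxc(P)\le\xc(P)$ is the least $R$ such that $P$ is a projection of an affine slice of the cone of $R\times R$ positive semidefinite (psd) matrices. We study the \emph{independent set polytope} $P_G$, the convex hull of the indicator vectors of the independent sets of an $n$-node graph $G$. Trivially $\xc(P_G)\le 2^n$.

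Fiorini et al.~\cite{FMP} found graphs with $\xc(P_G)\ge 2^{\Omega(\sqrt n)}$. G\"o\"os, Jain, and Watson~\cite{GJW} raised this to $2^{\Omega(n/\log n)}$ for an explicit bounded-degree family. Semidefinite lower bounds began with Lee, Raghavendra, and Steurer~\cite{LRS} and have recently become much stronger, both for matchings~\cite{OAI} and for constraint satisfaction~\cite{KL}. The current record is the preprint~\cite{BI}, which gives explicit graphs with $\xc(P_G)$ and $\sxc(P_G)$ both $2^{\Omega(n)}$.

\paragraph{The routing loss.}
The graphs in these results are built to encode a hard instance, and the results do not say whether a \emph{given} graph is hard. The usual way to transfer hardness to a given graph is to route the edges of a hard instance along disjoint paths. In a bounded-degree expander most pairs of nodes are at distance $\Theta(\log n)$, so routing costs a logarithm in the exponent. This is also where the logarithm in~\cite{GJW} comes from. To our knowledge, no bound $2^{\Omega(n)}$ was known for, say, the Lubotzky--Phillips--Sarnak graphs.

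\subsection{Our result}

We remove this loss and obtain a necessary and sufficient condition. A family of graphs is \emph{sparse} if its $n$-node members have $O(n)$ edges. It is \emph{locally bipartite} if, for every fixed $g$, they have $o(n)$ odd cycles of length at most $g$. Define the \emph{odd separator number}
\[
\beta(G)=\min\Bigl\{k:\ \begin{array}{l}\text{one can delete at most $k$ nodes so that every remaining}\\ \text{component is bipartite or has at most $k$ nodes}\end{array}\Bigr\}.
\]
Let $\sxc_\epsilon(P)$ be the least value of $\sxc(Q)$ over convex sets $Q$ with $P\subseteq Q\subseteq(1+\epsilon)P$.

\begin{theorem}\label{thm:main}
For every sparse, locally bipartite family of graphs, the following are equivalent.
\begin{enumerate}
\item[(i)] $\beta(G)=\Omega(n)$.
\item[(ii)] $\xc(P_G)=2^{\Omega(n)}$.
\item[(iii)] $\sxc_\epsilon(P_G)=2^{\Omega(n)}$ for some constant $\epsilon>0$.
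\end{enumerate}
Moreover, $\xc(P_G)\le 4^{\beta(G)}\cdot O(n^2)$ for every graph.
\end{theorem}

So, within this class, either an elementary decomposition gives an exact subexponential linear program, or no subexponential semidefinite program even approximates the polytope arbitrarily well.

\begin{corollary}\label{cor:ram}
Fix $\Delta\ge3$ and let $G$ be a connected $\Delta$-regular Ramanujan graph with $n$ nodes. If $G$ is bipartite, then $\xc(P_G)=O(n)$. Otherwise $\xc(P_G)$ and $\sxc(P_G)$ are $2^{\Theta(n)}$.
\end{corollary}

The non-bipartite graphs of~\cite{LPS,Mor} are therefore explicit examples with the optimal bound $2^{\Omega(n)}$. They have girth $\Omega(\log n)$, and those of~\cite{Mor} include cubic graphs.

The same proof shows that the correlation polytope of a sparse graph has extension complexity $2^{\Omega(n)}$ exactly when the graph has treewidth $\Omega(n)$ (Section~\ref{sec:cor}). This is the sparse, linear-treewidth case of the question, raised by Aboulker et al.~\cite{AFH}, of whether their treewidth upper bound is always tight.

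Neither hypothesis of Theorem~\ref{thm:main} can be dropped, and $\beta$ does not govern extension complexity at smaller scales (Section~\ref{sec:limits}). We do not characterize the hard graphs that have many short odd cycles. In particular, the theorem does not cover the specific graphs of~\cite{GJW}, which contain many triangles.

\subsection{Our approach}

We never route a prescribed instance. We let random walks of \emph{constant} length decide which instance to use. Condition (i) yields a linear-size expander that is far from bipartite. In it we reserve well-separated connected sets to act as Boolean variables. A clause is a bundle of short walks from a common root to some of these sets, and the parity of a walk determines the sign of its literal. Short walks cannot reach most of the graph, but they imitate uniformly random literals on all sets of linear size. After deleting a few clauses, this is enough for the lower bound. Random walks have long been used to find minors in expanders~\cite{KR}, and our extraction of the expander uses standard ideas~\cite{Kri,Tre}.

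The remaining step is a psd rank bound for the resulting instance. Its strategy comes from recent work. Applying noise to one side of a psd factorization and then finding a square root with small Fourier tails is the approach of Kothari and Lin~\cite{KL}. Bounded independence is the method of~\cite{BI}, and deriving it from expansion is familiar from hierarchy lower bounds such as~\cite{BGMT}. We need a version with no logarithmic loss in $n$ and only a logarithmic loss in the alphabet size, so we prove one in full. Our main contribution is the embedding and the resulting characterization.

\subsection{Background}

The \emph{psd rank} $\rkpsd(M)$ of a nonnegative matrix is the least $R$ such that $M_{x,b}=\Tr(U_xV_b)$ for some $R\times R$ psd matrices $U_x,V_b$. We use one direction of the factorization theorem.

\begin{fact}[\cite{FMP,GPT}]\label{fact:fac}
If the points $z_x$ lie in $Q$ and the affine functions $\psi_b$ are nonnegative on $Q$, then the matrix $(\psi_b(z_x))_{x,b}$ has psd rank at most $\sxc(Q)+1$.
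\end{fact}

If $G'$ is an induced subgraph of $G$, then $P_{G'}$ is a coordinate projection of $P_G$. Hence $\sxc_\epsilon(P_{G'})\le\sxc_\epsilon(P_G)$. We also use the Chernoff bound in the following form: a sum of independent indicators with mean at most $t$ exceeds $2t$ with probability at most $e^{-t/3}$.

\section{Odd Separators}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
$\xc(P_G)\le4^{\beta(G)}\cdot O(n^2)$.
\end{lemma}

\begin{proof}
Let $S$ be a set witnessing $k=\beta(G)$. Fixing the coordinates in $S$ gives at most $2^k$ nonempty faces, whose convex hull is $P_G$. Each face is a product of independent set polytopes of graphs that are bipartite or have at most $k$ nodes. A bipartite factor is described by its edge inequalities and variable bounds, and a small factor has at most $2^k$ vertices. So each face has extension complexity $O(n^2)+n2^k$. By Balas's theorem~\cite{Bal}, the convex hull of polytopes $P_i$ has extension complexity at most $\sum_i(\xc(P_i)+1)$.
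\end{proof}

\subsection{Two-sided expanders}

A graph is a \emph{two-sided $\gamma$-expander} if every real function $f$ on its nodes, with average $\bar f$, satisfies
\begin{align}
\textstyle\sum_{uv\in E}(f_u-f_v)^2&\ \ge\ \textstyle\gamma\sum_u(f_u-\bar f)^2,\label{eq:gap}\\
\textstyle\sum_{uv\in E}(f_u+f_v)^2&\ \ge\ \textstyle\gamma\sum_uf_u^2.\label{eq:odd}
\end{align}
By \eqref{eq:gap}, at least $\gamma|A|/2$ edges leave any set $A$ containing at most half the nodes. Conversely, if the degrees are at most $\Delta$ and at least $h|A|$ edges leave every such $A$, then Cheeger's inequality~\cite{HLW} gives \eqref{eq:gap} with $\gamma=h^2/(2\Delta)$.

\begin{lemma}\label{lem:extract}
For all $\Delta$ and $\delta\in(0,1)$ there is $\gamma>0$ with the following property. Every $n$-node graph with degrees at most $\Delta$ and $\beta\ge\delta n$ has an induced two-sided $\gamma$-expander on at least $\delta n/2$ nodes.
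\end{lemma}

\begin{proof}
Put $h=\delta/(4+4\log_2(2/\delta))$. We refine a partition of the nodes, starting from a single piece. Call a piece \emph{large} if it has more than $\delta n/2$ nodes. Whenever a large piece has a subset $A$ of at most half its size that sends fewer than $h|A|$ edges to the rest of the piece, split $A$ off and charge $h$ to each node of $A$. A charge at least halves the piece containing the node, so each node is charged at most $1+\log_2(2/\delta)$ times. At the end, at most $\delta n/4$ edges join different pieces.

Suppose every large piece could be made bipartite by deleting a $\delta/4$ fraction of its nodes. Deleting those nodes and one endpoint of each edge between pieces would give $\beta\le\delta n/2$. So some large piece, with $N$ nodes say, needs more than $\delta N/4$ deletions. It satisfies \eqref{eq:gap} with $\gamma_0=h^2/(2\Delta)$.

For \eqref{eq:odd}, suppose $\sum_uf_u^2=N$ and $\sum_{uv}(f_u+f_v)^2=tN$ with $t\le\gamma_0/4$. Since $(|f_u|-|f_v|)^2\le(f_u+f_v)^2$, the function $|f|$ has variance at most $t/\gamma_0$, and so its mean exceeds $3/4$. Thus at most $16tN/\gamma_0$ nodes have $|f_u|<1/2$. Among the other nodes, at most $tN$ edges join nodes where $f$ has the same sign. Deleting $(16/\gamma_0+1)tN$ nodes therefore makes the piece bipartite, so $t\ge\delta/(64/\gamma_0+4)$.
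\end{proof}

\begin{lemma}\label{lem:converse}
An $n$-node two-sided $\gamma$-expander with degrees at most $\Delta$ has $\beta=\Omega_{\Delta,\gamma}(n)$.
\end{lemma}

\begin{proof}
Let $S$ witness $k=\beta$, and assume $k\le n/2$. Apply \eqref{eq:odd} to a function that properly $\pm1$-colors the bipartite components of $G-S$ and vanishes elsewhere. This shows that those components contain at most $\Delta k/\gamma$ nodes in total. Every other component $A$ sends at least $\gamma|A|/2$ edges to $S$, so those contain at most $2\Delta k/\gamma$ nodes in total. Hence $n\le(1+3\Delta/\gamma)k$.
\end{proof}

\subsection{Limits of the criterion}\label{sec:limits}

The following examples are not used in the proofs.

\emph{Short odd cycles.} Attach a pendant triangle to each node of a bipartite bounded-degree expander. Then $\beta=\Omega(n)$, but the graph is perfect and $O(n)$ clique and nonnegativity inequalities describe $P_G$.

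\emph{Unbounded average degree.} Replace each node of a high-girth two-sided expander by $t$ nonadjacent twins, where $t\to\infty$. There are still no short odd cycles, and $\beta=\Omega(n)$. But there are at most $2^{n/t}$ maximal independent sets, so $\xc(P_G)=2^{o(n)}$.

\emph{Smaller scales.} Escher walls~\cite{Ree} have bounded degree, no short odd cycles, and $\beta=\Omega(\sqrt n)$. They contain no two disjoint odd cycles, so $\xc(P_G)=O(n^2)$ by~\cite{CFHW}.

\section{Conjunction Problem}

\subsection{Hard systems}

Fix a sufficiently large absolute constant $d$ divisible by $20$, and put
\[
K=4^d,\qquad \eta=100^{-40}/(2d).
\]
A \emph{system} has variables $x_1,\dots,x_r\in\{\pm1\}$ and $m$ \emph{clauses}. Each clause is a conjunction of $d$ literals ``$\sigma x_i=1$'' on distinct variables, where $\sigma\in\{\pm1\}$. Let $a_j(x)\in\{0,1\}$ indicate that $x$ satisfies clause $j$. The system is \emph{hard} if:
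\begin{enumerate}
\item[(H1)] $Kr/2\le m\le 2Kr$.
\item[(H2)] No assignment satisfies more than $3\cdot0.6^dKr$ clauses.
\item[(H3)] Every nonempty set of at most $\eta r$ clauses contains a clause that shares at most $d/10$ of its variables with the rest of the set.
\end{enumerate}
Put $\theta=12\cdot0.6^d\,2^{-d/2}Kr$. Call $B\subseteq[m]$ \emph{sound} if $\sum_{j\in B}a_j(x)\le\theta/2$ for all $x$. The \emph{slack matrix} of the system has a row for each assignment and a column for each sound set:
\[
M_{x,B}\ =\ \theta-\textstyle\sum_{j\in B}a_j(x).
\]

\subsection{Layouts}

A \emph{layout} of a system in a graph $G$ consists of the following pairwise disjoint parts.
\begin{itemize}
\item \emph{Branch sets} $X_1,\dots,X_r$ and $Y_1,\dots,Y_m$. Each induces a connected bipartite graph, and comes with a proper $\pm1$-coloring and a marked node of color $+1$.
\item A \emph{connector} node $w$, with a sign $\xi_w$, for each literal ``$\sigma x_i=1$'' of each clause $j$. It has a neighbor in $Y_j$ and a neighbor in $X_i$. All its neighbors in $Y_j$ have color $-\xi_w$, and all its neighbors in $X_i$ have color $-\sigma\xi_w$.
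\end{itemize}
We require that $G$ has no other edges among these nodes. That is, each such edge lies inside a branch set or joins a connector to one of its own two branch sets.

\subsection{Statement of results}

Theorem~\ref{thm:main} rests on two statements, proved in Sections~\ref{sec:embed} and~\ref{sec:rank}.

\begin{embedding}
For all $\Delta\ge2$ and $\gamma\in(0,1)$ there are constants $g$ and $S$ with the following property. Let $G$ be a two-sided $\gamma$-expander on sufficiently many nodes $N$, with degrees at most $\Delta$ and no odd cycle of length at most $g$. Then $G$ contains a layout of a hard system with $r=\Omega_{\Delta,\gamma}(N)$ variables, in which every branch set has at most $S$ nodes.
\end{embedding}

\begin{theorem}\label{thm:rank}
The slack matrix of a hard system with $r$ variables has psd rank $2^{\Omega(r)}$.
\end{theorem}

\section{Reductions}

\subsection{From layouts to independent sets}

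\begin{lemma}\label{lem:reduce}
For all $\Delta,S$ there is $\epsilon>0$ such that the following holds. If $G$ has degrees at most $\Delta$ and contains a layout of a hard system with branch sets of size at most $S$, then $\sxc_\epsilon(P_G)\ge\rkpsd(M)-1$.
\end{lemma}

\begin{proof}
We may assume that $G$ has no nodes outside the layout. Call an independent set \emph{aligned} if it meets each branch set in exactly one of its two color classes. An aligned set defines an assignment $x$, where $x_i$ is the color chosen in $X_i$.

We define some affine functions of $z\in\R^{V(G)}$. Let $y_j$ be the coordinate of the marked node of $Y_j$. For a connector $w$ belonging to the literal ``$\sigma x_i=1$'' of clause $j$, let $l_w$ be the coordinate of the marked node of $X_i$ if $\sigma=1$, and one minus that coordinate if $\sigma=-1$. On aligned sets, $l_w$ is the truth value of the literal. Put
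\[
t_w=\begin{cases}z_w&\text{if }\xi_w=1,\\ z_w+y_j+l_w-1&\text{if }\xi_w=-1,\end{cases}
\qquad\quad
\phi_j=\sum_{w\text{ in clause }j}t_w-(d-1)y_j .
\]
Consider an aligned set. The connector $w$ has no neighbor in it exactly when $y_j=l_w=1$ (if $\xi_w=1$) or $y_j=l_w=0$ (if $\xi_w=-1$). In both cases $t_w\le y_jl_w$, with equality if $w$ is included whenever it can be. Hence
\[
\phi_j\ \le\ y_j\bigl(\textstyle\sum_wl_w-d+1\bigr)\ \le\ a_j(x).
\]
For each $x$, let $I_x$ be the aligned set that encodes $x$, has $y_j=a_j(x)$ for all $j$, and includes every connector it can. Then $\phi_j(I_x)=a_j(x)$ for all $j$.

To handle other independent sets, let $\dft(z)=\sum_{uv}(1-z_u-z_v)$, summed over the edges inside branch sets. An independent set $I$ fails to be a color class on at most $\dft(I)$ branch sets. Replace $I$ by a color class on each of these and remove the adjacent connectors. The result is aligned and differs from $I$ in at most $(\Delta+1)S\cdot\dft(I)$ nodes. The coefficients of $\sum_{j\in B}\phi_j$ are at most $\Delta S+d$ in absolute value. So for every sound $B$,
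\[
\psi_B\ :=\ \textstyle\sum_{j\in B}\phi_j-(\Delta+1)S(\Delta S+d)\cdot\dft\ \le\ \theta/2\qquad\text{on }P_G.
\]
The constant term of $\psi_B$ is $O_{\Delta,S}(r)$, and $\theta=\Omega(r)$. So for a small enough constant $\epsilon$ we have $\psi_B\le\theta$ on $(1+\epsilon)P_G$. Since $\theta-\psi_B(I_x)=M_{x,B}$, Fact~\ref{fact:fac} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The implication (iii)$\Rightarrow$(ii) is immediate. Lemma~\ref{lem:upper} gives (ii)$\Rightarrow$(i) and the last assertion.

For (i)$\Rightarrow$(iii), suppose $\beta(G)\ge\delta n$. By sparsity there is a constant $\Delta\ge2$ such that at most $\delta n/4$ nodes have degree above $\Delta$. Take $\gamma$ from Lemma~\ref{lem:extract} for $(\Delta,\delta/2)$, and then take $g,S$ from the Embedding Lemma. Delete the nodes of degree above $\Delta$ and one node from each odd cycle of length at most $g$. For large $n$ this removes at most $\delta n/2$ nodes.

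Deleting a node lowers $\beta$ by at most one, so the remaining graph has $\beta\ge\delta n/2$. By Lemma~\ref{lem:extract} it has an induced two-sided $\gamma$-expander $G'$ on $\Omega(n)$ nodes. The Embedding Lemma gives a layout in $G'$ of a hard system with $\Omega(n)$ variables. Lemma~\ref{lem:reduce} and Theorem~\ref{thm:rank} now give $\sxc_\epsilon(P_G)\ge\sxc_\epsilon(P_{G'})\ge2^{\Omega(n)}$. \qed

\subsection{Proof of Corollary~\ref{cor:ram}}

In the bipartite case, the edge inequalities and variable bounds describe $P_G$. Otherwise, all adjacency eigenvalues but the largest have absolute value at most $2\sqrt{\Delta-1}$. So $G$ is a two-sided $(\Delta-2\sqrt{\Delta-1})$-expander, and $\beta(G)=\Omega(n)$ by Lemma~\ref{lem:converse}. Ab\'ert, Glasner, and Vir\'ag~\cite{AGV} proved that $\Delta$-regular Ramanujan graphs have $o(n)$ cycles of each fixed length. Hence Theorem~\ref{thm:main} applies. \qed

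\section{Our Embedding}\label{sec:embed}

This section proves the Embedding Lemma. The construction has one parameter, a large constant $s$. We write $o(1)$ for quantities that tend to $0$ as $s\to\infty$, with $\Delta,\gamma$ fixed and $N$ large in terms of $s$.

\subsection{Cells and legs}

Consider the lazy walk that crosses each incident edge with probability $1/(2\Delta)$ and otherwise stays put. Its transition matrix $W$ is symmetric. Let $W_-$ be $W$ with its off-diagonal entries negated, so that $W_-^t$ weights each walk by $(-1)^{\#\text{moves}}$. Put $\kappa=\gamma/(2\Delta)$ and $\omega=1-\kappa$. By \eqref{eq:gap} and \eqref{eq:odd},
\begin{equation}\label{eq:mix}
\|W^t-J\|\le\omega^t,\qquad\|W_-^t\|\le\omega^t,
\end{equation}
where all entries of $J$ equal $1/N$. Also, a ball containing at most half the nodes grows by a factor of at least $1+\kappa$ when its radius increases by one.

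\paragraph{Cells.}
Let $\ell_1=\lceil(2/\kappa)\ln s\rceil$. Then every ball of radius $\ell_1$ has at least $s$ nodes, and $\omega^{\ell_1}\le s^{-2}$. Greedily choose $r=\lfloor N/\Delta^{4\ell_1+1}\rfloor$ centers at pairwise distance more than $4\ell_1$. The \emph{cell} $X_i$ consists of the first $s$ nodes of a breadth-first search from the $i$-th center. Cells are connected and lie at pairwise distance more than $2\ell_1$.

Let $Z=\bigcup_iX_i$ and $\mu=|Z|/N=rs/N$. Then $\Delta^{-4\ell_1-2}\le\mu\le1/s$. Put $\ell=\lceil(4/\kappa)(4\ell_1+2)\ln\Delta\rceil$, so that
\[
\ell_1\le\ell=O(\log s),\qquad\omega^\ell\le\mu^4.
\]
Take $g=6\ell+1$. Then every ball of radius $3\ell$ induces a bipartite graph. For $v\in X_i$, let $\chi_i(v)$ be $+1$ or $-1$ according as the distance from $v$ to the center is even or odd. This is a proper coloring of $X_i$.

\paragraph{Legs.}
Call a node $u$ \emph{eligible} if it is at distance at least $3$ from $Z$ and $W^\ell(u,Z)\ge\mu/2$. At most $\Delta^3\mu N$ nodes fail the first condition. By \eqref{eq:mix}, at most $4\omega^{2\ell}N/\mu^2$ fail the second. So $(1-o(1))N$ nodes are eligible.

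A \emph{leg} from $u$ is an $\ell$-step lazy walk from $u$, conditioned on ending in $Z$. If it ends at $v\in X_i$, then its \emph{target} is $X_i$, and its literal is ``$\sigma x_i=1$'' with
\begin{equation}\label{eq:sign}
\sigma=(-1)^{\#\text{moves}}\,\chi_i(v).
\end{equation}
Since $W$ is symmetric, every set $\mathcal E$ of walks satisfies
\begin{equation}\label{eq:reverse}
\sum_{u\text{ eligible}}\Pr[\text{a leg from $u$ is in }\mathcal E]\ \le\ 2N\cdot\Pr[\text{the reversal of $\mathcal W$ is in }\mathcal E],
\end{equation}
where $\mathcal W$ is an $\ell$-step lazy walk started at a uniform node of $Z$.

\paragraph{Clauses.}
Select each eligible node independently with probability $q=Kr/N$. For each selected \emph{root}, sample $d$ independent legs. The conjunction of their literals is a \emph{candidate} clause. With probability $1-o(1)$ there are between $0.9Kr$ and $2Kr$ candidates.

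\subsection{Checking hardness}

\begin{claim}\label{clm:sound}
With probability $1-o(1)$, no assignment satisfies more than $3\cdot0.6^dKr$ candidates.
\end{claim}

\begin{proof}
Fix $x$. Let $h(v)=x_i\chi_i(v)$ for $v\in X_i$, and let $h$ vanish outside $Z$. For a leg from $u$, the expectation of $\sigma x_i$ is $(W_-^\ell h)(u)/W^\ell(u,Z)$. By \eqref{eq:mix}, all but $100\,\omega^{2\ell}N/\mu^2=o(N)$ nodes have $|(W_-^\ell h)(u)|\le\mu/10$. From any such eligible node, a leg yields a true literal with probability at most $0.6$. So the expected number of satisfied candidates is at most $1.5\cdot0.6^dKr$. The probability of exceeding twice this is at most $\exp(-2.4^dr/2)$. Take a union bound over the $2^r$ assignments.
\end{proof}

Call a set of $j$ candidates \emph{dense} if their legs have at most $0.95dj$ distinct targets. A disjoint union of dense sets is dense.

\begin{claim}\label{clm:dense}
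With probability $1-o(1)$, no dense set has size between $\eta r$ and $2\eta r$.
\end{claim}

\begin{proof}
Fix $j\in[\eta r,2\eta r]$ and put $y=dj/r$, so that $d\eta\le y\le100^{-40}$. Fix a set $A$ of $j$ eligible nodes and a set $\mathcal U$ of $\lfloor0.95dj\rfloor$ cells. Let $\pi_u$ be the probability that a leg from $u$ has its target in $\mathcal U$. By \eqref{eq:mix},
\[
\frac1j\sum_{u\in A}\pi_u\ \le\ \frac{2}{\mu j}\Bigl(\frac{j\mu|\mathcal U|}{r}+\omega^\ell N\Bigr)\ \le\ 2y+\frac{2\mu^2s}{\eta}\ \le\ 3y
\]
for large $s$. By the AM--GM inequality, the probability that all of $A$ is selected and all its targets lie in $\mathcal U$ is at most $q^j(3y)^{dj}$. A union bound over $A$ and $\mathcal U$ gives
\[
\Bigl(\frac{eKd}{y}\Bigr)^j\Bigl(\frac3y\Bigr)^{0.95dj}(3y)^{dj}\ \le\ \bigl(ed\cdot36^d\,y^{d/20-1}\bigr)^j\ \le\ \bigl(ed\cdot0.36^d\bigr)^j\ \le\ 2^{-j}.
\]
Now sum over $j\ge\eta r$.
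\end{proof}

\subsection{Removing collisions}

Discard a candidate if any of the following happens:
\begin{enumerate}
\item[(a)] one of its legs comes within distance $2$ of a cell other than that leg's target;
\item[(b)] two of its legs have the same target;
\item[(c)] one of its legs comes within distance $1$ of a leg of another candidate.
\end{enumerate}

\begin{claim}\label{clm:discard}
The expected number of discarded candidates is $o(1)\cdot Kr$.
\end{claim}

\begin{proof}
(a) Let $Z^+$ be the set of nodes within distance $2$ of $Z$, so $|Z^+|\le\Delta^3|Z|$. Before time $\ell_1$, the walk $\mathcal W$ is not within distance $2$ of any cell but its own. At a time $t\ge\ell_1$ it lies in $Z^+$ with probability at most $\Delta^3\mu+\Delta^2\omega^t=O(1/s)$, by \eqref{eq:mix}. By \eqref{eq:reverse}, the expected number of discards is at most $qd\cdot2N\cdot O(\ell/s)=o(1)\cdot Kr$.

(b) A leg has any given target with probability at most $(2/\mu)(s/N+\omega^\ell\sqrt s)=o(1)$.

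(c) Let $\occ(v)$ be the expected total number of visits of all legs to the node $v$. By \eqref{eq:reverse},
\[
\occ(v)\ \le\ qd\cdot2N\sum_{t=0}^{\ell}\frac{W^t(v,Z)}{|Z|}\ \le\ \frac{2Kd(\ell+1)}{s}.
\]
Also $\sum_v\occ(v)\le Krd(\ell+1)$. Different roots are independent, so the expected number of colliding ordered pairs is at most
\[
(\Delta+1)\cdot\max_v\occ(v)\cdot\sum_v\occ(v)\ =\ O(\ell^2/s)\cdot Kr.\qedhere
\]
\end{proof}

Fix $s$ large enough. Fix an outcome with between $0.9Kr$ and $2Kr$ candidates and at most $0.1Kr$ discards, in which the conclusions of Claims~\ref{clm:sound} and~\ref{clm:dense} hold.

Among the surviving candidates, take a largest dense set of size at most $2\eta r$, possibly empty, and delete it too. It has fewer than $\eta r$ members. By maximality, no nonempty dense set of size at most $\eta r$ remains. If each of $j$ clauses shared more than $d/10$ variables with the others, they would have at most $0.95dj$ variables in total and so form a dense set. Thus the remaining clauses satisfy (H1)--(H3).

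\subsection{Checking the layout}

Consider a remaining clause $j$ with root $u$. On each of its legs, take as connector the first node adjacent to the target. Let $Y_j$ consist of all nodes that precede the connectors on their respective legs. Then $Y_j$ is connected, contains $u$, and has at most $d\ell$ nodes. Put $S=\max(s,d\ell)$.

By (a), no node of $Y_j$ lies in or next to a cell, and each connector is adjacent to its own target and no other cell. By (a) and (b), two connectors of the same clause are distinct and nonadjacent. By (c), the nodes used by different clauses are distinct and nonadjacent. So there are no unwanted edges.

The ball of radius $3\ell$ around $u$ contains the legs of clause $j$ and their targets. Let $\chi$ be its proper coloring with $\chi(u)=1$. Color $Y_j$ by $\chi$ and mark $u$. Color $X_i$ by $\chi_i$ and mark its center. For each connector put $\xi_w=\chi(w)$. If a leg ends at $v\in X_i$, then $\chi(v)=(-1)^{\#\text{moves}}$. Since $X_i$ is connected, \eqref{eq:sign} gives $\chi_i=\sigma\chi$ on all of $X_i$. Every neighbor of $w$ has $\chi=-\xi_w$, so the colors are as a layout requires. This proves the Embedding Lemma. \qed

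\section{Rank Lower Bound}\label{sec:rank}

This section proves Theorem~\ref{thm:rank}.

\subsection{High-level intuition}

A random set $B$ of density $2^{-d/2}$ is almost always sound. We plant a set that contains every clause satisfied by a hidden assignment $x$, so that the slack would be negative. By (H3), low-degree polynomials cannot tell the planted set from a random one. On the other hand, after adding noise, the column factor of a small psd factorization is close to the square of a low-degree polynomial. That square is psd at the planted set too, which is a contradiction.

\subsection{Preliminaries}

Let $\Sigma$ be a finite set with the uniform measure. Fix a real orthonormal basis $(\varphi_a)$ of functions on $\Sigma$ with $\varphi_0=1$. A matrix-valued function $F$ on $\Sigma^m$ expands as $F(b)=\sum_\alpha\hat F(\alpha)\prod_j\varphi_{\alpha_j}(b_j)$. Let $|\alpha|$ be the number of nonzero entries of $\alpha$, and let $F^{\le k}$ keep the terms with $|\alpha|\le k$. We write $\|F\|_t=(\E_b\|F(b)\|_{\mathrm F}^t)^{1/t}$, where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. The noise operator $T_\rho$ averages over keeping each coordinate with probability $\rho$ and resampling it otherwise.

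\begin{fact}[Bourgain; see {\cite[Theorem 10.39]{OD}}]\label{fact:proj}
There is an absolute constant $C_0\ge1$ such that $\|F^{\le k}\|_6\le C_0^k\|F\|_6$ for all $\Sigma$, $m$, $k$ and $F$.
\end{fact}

The reference treats scalar functions. The matrix case follows by applying it to the inner product of $F$ with a standard Gaussian matrix and averaging sixth powers.

A random $c\in\Sigma^m$ is \emph{$k$-wise uniform} if any $k$ of its coordinates are jointly uniform. If $c$ is $4D$-wise uniform, then for every $F$,
\begin{equation}\label{eq:indep}
\E\|F^{\le2D}(c)\|_{\mathrm F}\ \le\ \|F^{\le2D}\|_2\ \le\ \|F\|_2,
\end{equation}
because $\|F^{\le2D}(\cdot)\|_{\mathrm F}^2$ has degree at most $4D$.

\subsection{Proof outline}

We derive Theorem~\ref{thm:rank} from the first lemma below, and the first lemma from the second.

\begin{truncation}
There is an absolute constant $\rho_0>0$ with the following property. Let $1\le D\le m$ and $\rho=\rho_0/\ln(em|\Sigma|/D)$. Let $A$ be a matrix of psd rank $R$ with entries in $[0,1]$, whose rows $A_x$ are functions on $\Sigma^m$. If $(x,c)$ is a random pair in which $c$ is $4D$-wise uniform, then
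\[
\E\,(T_\rho A_x)^{\le2D}(c)\ \ge\ -5R^2\,2^{-D}.
\]
\end{truncation}

\begin{squareroot}
Let $\lambda\ge1$, $\tau\in(0,1]$, $p=1+\tau$, and $0\le\rho\le\tau/(2\lambda^2)$. For every psd-valued function $V$ on $\Sigma^m$ there is a matrix-valued $F$ with $F^\tp F=T_\rho V$ such that the block row $\mathbf F=\bigl[\lambda^{|\alpha|/2}\hat F(\alpha)\bigr]_\alpha$ satisfies
\[
\Tr(\mathbf F^\tp\mathbf F)^p\ \le\ \E_b\Tr V(b)^p.
\]
\end{squareroot}

\subsection{Deriving the bound}

Let $\Sigma=\F_2^{d/2}$ and $D=\lfloor\eta r/4\rfloor$. For $b\in\Sigma^m$ put $B(b)=\{j:b_j=0\}$, and let $u(b)$ indicate that $B(b)$ is not sound. For fixed $x$ and uniform $b$, the sum $\sum_{j\in B(b)}a_j(x)$ has mean at most $\theta/4$ by (H2). Hence $\E u\le2^re^{-\theta/12}\le2^{-r}$. Define
\[
f_x(b)=1-\frac1\theta\sum_ja_j(x)\,\1[b_j=0],\qquad A_x(b)=(1-u(b))\,f_x(b).
\]
The matrix $A$ has entries in $[0,1]$, and its psd rank $R$ is at most that of $M$.

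\paragraph{The planted input.}
By the Gilbert--Varshamov bound there is a $(d/2)\times d$ binary matrix $\Pi$ in which every nontrivial combination of rows has weight more than $d/10$. So $\Pi$ keeps full row rank after any $d/10$ columns are deleted. Let $x$ be uniform. Let $e_j\in\F_2^d$ indicate the false literals of clause $j$, and put $c_j=\Pi e_j$.

Then $c$ is $4D$-wise uniform. Indeed, by (H3), any nonempty set of at most $4D$ clauses contains a clause $j$ with at least $0.9d$ variables that occur nowhere else in the set. Conditioned on all other variables, $c_j$ is uniform and the other symbols of the set are fixed. Remove $j$ and repeat.

\paragraph{Evaluating the truncation.}
Take $\rho$ from the Truncation Lemma. By (H1), $\ln(em|\Sigma|/D)=O(d)$, so $\rho=\Omega(1/d)$ with an absolute implied constant. The function $f_x$ has degree one in $b$. Also $a_j(x)=1$ implies $c_j=0$, and $\E a_j(x)=2^{-d}$. Therefore
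\[
\E\,(T_\rho f_x)^{\le2D}(c)\ \le\ 1-\frac{\rho\,2^{-d}m}{\theta}\ \le\ 1-\frac{\rho}{24}\Bigl(\frac{\sqrt2}{1.2}\Bigr)^d\ \le\ -1,
\]
since $d$ is a large constant.

The difference $f_x-A_x=uf_x$ is a combination of the functions $u$ and $u\cdot\1[b_j=0]$, which do not depend on $x$. The coefficients are at most $1$ and $1/\theta$ in absolute value, respectively. Each of these functions has $2$-norm at most $2^{-r/2}$, and $T_\rho$ is a contraction. By \eqref{eq:indep}, replacing $f_x$ with $A_x$ changes the expectation above by at most $(1+m/\theta)2^{-r/2}$. This is at most $1/2$ for large $r$. The Truncation Lemma now gives $5R^22^{-D}\ge1/2$, which proves Theorem~\ref{thm:rank}. \qed

\subsection{Proof of the Truncation Lemma}

Write $A_x(b)=\Tr(U_xV(b))$ with psd matrices of order $R$. We first rescale the factors, as in~\cite{BDP}. Since $R$ is minimal, $\sum_bV(b)$ is invertible. Choose a matrix of largest determinant in the convex hull of the $V(b)$, and change basis so that it is the identity. Then $\Tr U_x\le1$, because the entries of $A$ are at most $1$. First-order optimality gives $\Tr V(b)\le R$. Moving a factor $R$ from $V$ to $U$, we obtain
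\[
0\preceq V(b)\preceq I,\qquad\|U_x\|_{\mathrm F}\le R.
\]

Put $\lambda=16eC_0^6$, $\tau=1/\ln(em|\Sigma|/D)$, and $\rho_0=1/(2\lambda^2)$. Take $F$ from the Square Root Lemma, so that $\Tr(\mathbf F^\tp\mathbf F)^p\le R$. For $k\ge D$, the number of $\alpha$ with $|\alpha|=k$ is at most $(em|\Sigma|/D)^k=e^{k/\tau}$. The corresponding principal submatrix of $\mathbf F^\tp\mathbf F$ has order at most $Re^{k/\tau}$. By eigenvalue interlacing and H\"older's inequality, its trace satisfies
\[
\lambda^k\sum_{|\alpha|=k}\|\hat F(\alpha)\|_{\mathrm F}^2\ \le\ (Re^{k/\tau})^{\tau/p}R^{1/p}\ \le\ Re^k.
\]
Let $L=F^{\le D}$ and $H=F-L$. Summing over $k>D$ gives $\|H\|_2^2\le R(e/\lambda)^D$.

Since $F^\tp F\preceq I$, each $F(b)$ has operator norm at most $1$ and Frobenius norm at most $\sqrt R$. Fact~\ref{fact:proj} gives $\|H\|_6\le2C_0^D\sqrt R$. By Cauchy--Schwarz,
\[
\|H\|_4^4\ \le\ \|H\|_2\|H\|_6^3\ \le\ 8R^2\,4^{-D}.
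\]
Hence the error $E=T_\rho V-L^\tp L=F^\tp H+H^\tp F-H^\tp H$ satisfies
\[
\|E\|_2\ \le\ 2\|H\|_2+\|H\|_4^2\ \le\ 5R\,2^{-D}.
\]
Finally, $L^\tp L$ has degree at most $2D$ and is psd at every point. So
\[
(T_\rho A_x)^{\le2D}(c)\ =\ \Tr\bigl(U_xL(c)^\tp L(c)\bigr)+\Tr\bigl(U_xE^{\le2D}(c)\bigr)\ \ge\ -R\,\|E^{\le2D}(c)\|_{\mathrm F}.
\]
Take expectations and apply \eqref{eq:indep}. \qed

\subsection{Proof of the Square Root Lemma}

We first treat a single coordinate. Let $V$ be psd-valued on $\Sigma$, with mean $\bar V$. Expand
\[
\bigl((1-\rho)\bar V+\rho V(b)\bigr)^{1/2}=H(b)=\textstyle\sum_a\varphi_a(b)H_a,
\]
and let $\mathbf H$ be the block row with blocks $H_0$ and $\sqrt\lambda H_a$ for $a\ne0$.

\begin{claim}\label{clm:one}
$\Tr(\mathbf H^\tp\mathbf H)^p\le\E\Tr V^p$.
\end{claim}

\begin{proof}
Let $\Gamma=\sum_{a\ne0}H_a^2=\bar V-H_0^2$. Then $0\preceq\Gamma\preceq\bar V$ and $\mathbf H\mathbf H^\tp=\bar V+(\lambda-1)\Gamma$. The map $X\mapsto X^\tau$ is operator monotone, so
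\begin{equation}\label{eq:up}
\Tr(\mathbf H\mathbf H^\tp)^p-\Tr\bar V^p\ =\ \int_0^{\lambda-1}p\Tr\bigl[(\bar V+t\Gamma)^\tau\Gamma\bigr]\,dt\ \le\ 2\lambda^2\Tr[\bar V^\tau\Gamma].
\end{equation}

Next, for all reals $y,z\ge0$ we have
\begin{equation}\label{eq:scalar}
y^p-z^p-pz^\tau(y-z)\ \ge\ \tau z^\tau(\sqrt y-\sqrt z)^2.
\end{equation}
This is clear if $y$ or $z$ is zero. Otherwise scale to $z=1$ and $y=t^2$, and use $t^{2\tau}\ge1+2\tau\ln t\ge1+2\tau(1-1/t)$.

For psd $X$, define $\Phi(X)=\Tr[X^p-\bar V^p-p\bar V^\tau(X-\bar V)]$. Apply \eqref{eq:scalar} to each pair of eigenvalues of $X$ and $\bar V$, and sum with the squared inner products of their eigenvectors as weights. This gives
\[
\Phi(X)\ \ge\ \tau\Tr\bigl[\bar V^\tau(X^{1/2}-\bar V^{1/2})^2\bigr].
\]
The function $\Phi$ is convex and vanishes at $\bar V$, so $\Phi(H(b)^2)\le\rho\,\Phi(V(b))$. Also $\E(H-\bar V^{1/2})^2=\Gamma+(H_0-\bar V^{1/2})^2\succeq\Gamma$. Therefore
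\[
\tau\Tr[\bar V^\tau\Gamma]\ \le\ \E\,\Phi(H^2)\ \le\ \rho\,\bigl(\E\Tr V^p-\Tr\bar V^p\bigr).
\]
Combine this with \eqref{eq:up} and $2\lambda^2\rho\le\tau$. The matrices $\mathbf H\mathbf H^\tp$ and $\mathbf H^\tp\mathbf H$ have the same nonzero eigenvalues, so the claim follows.
\end{proof}

We now induct on $m$, for matrices of all orders at once. For $m=0$ take $F=V^{1/2}$.

For $m\ge1$, write $b=(b_1,b')$. For each $b'$, apply the construction above to $V(\cdot,b')$, and put $V'(b')=\mathbf H^\tp\mathbf H$. Let $C(b_1)$ be the block column with blocks $I$ and $\lambda^{-1/2}\varphi_a(b_1)I$ for $a\ne0$. Then $\mathbf HC(b_1)=H(b_1)$. So $C(b_1)^\tp V'(b')C(b_1)$ equals $V$ with noise applied to its first coordinate.

By induction, $T_\rho V'=F'^\tp F'$ for a suitable $F'$. Put $F(b_1,b')=F'(b')C(b_1)$. Then $F^\tp F=T_\rho V$. The factors $\lambda^{-1/2}$ in $C$ cancel the extra weights in $\mathbf F$, so $\mathbf F$ equals $\mathbf F'$ up to the order of its columns. By the induction hypothesis and Claim~\ref{clm:one},
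\[
\Tr(\mathbf F^\tp\mathbf F)^p\ \le\ \E\Tr(V')^p\ \le\ \E\Tr V^p.\qquad\qed
\]

\section{Correlation Polytopes}\label{sec:cor}

The \emph{correlation polytope} $\COR(G)$ is the convex hull of the vectors $((z_v)_{v\in V},(z_uz_v)_{uv\in E})$ for $z\in\{0,1\}^V$. Aboulker et al.~\cite{AFH} proved that $\xc(\COR(G))\le2^{O(\tw(G)+\log n)}$, and that this is tight within proper minor-closed classes. For this polytope our argument needs no assumption on cycles.

\begin{theorem}
For every sparse family of graphs, the statements $\tw(G)=\Omega(n)$, $\xc(\COR(G))=2^{\Omega(n)}$, and $\sxc(\COR(G))=2^{\Omega(n)}$ are equivalent.
\end{theorem}

\begin{proof}
Given the upper bound, it suffices to show that linear treewidth implies the semidefinite lower bound. Passing to an induced subgraph is a projection. So after deleting the nodes of high degree, we may assume bounded degree and $\tw(G)\ge\delta n$. Run the splitting process from the proof of Lemma~\ref{lem:extract}. Some large piece remains, since otherwise $\tw(G)\le\delta n/4+\delta n/2$. That piece satisfies \eqref{eq:gap}.

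Apply the construction of Section~\ref{sec:embed} to this piece, replacing \eqref{eq:sign} by an independent uniform sign. Inequality \eqref{eq:odd} and the absence of short odd cycles were used only for Claim~\ref{clm:sound} and for the colorings. The claim still holds, since each literal is now true with probability $1/2$. So we obtain a hard system with $r=\Omega(n)$, together with disjoint connected sets $X_i$ and $Y_j'$, where $Y_j'$ is $Y_j$ with its connectors added. An edge joins $Y_j'$ to $X_i$ whenever $x_i$ occurs in clause $j$.

The points whose $z$ is constant on each of these sets form a face of the correlation polytope, cut out by the valid inequalities $z_u+z_v-2z_uz_v\ge0$. On this face, let the value on $X_i$ encode $x_i$, and let $y_j$ be the value on $Y_j'$. For each literal of clause $j$, with truth value $l$, the product $y_jl$ is an affine function of the coordinates. Hence so is $\phi_j=\sum_ly_jl-(d-1)y_j$. As before, $\phi_j\le a_j(x)$, with equality when $y_j=a_j(x)$.

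Thus the functions $\theta-\sum_{j\in B}\phi_j$, for sound $B$, are nonnegative on the face and have $M$ as a matrix of values. A semidefinite formulation restricts to a face without growing, so Fact~\ref{fact:fac} and Theorem~\ref{thm:rank} finish the proof.
\end{proof}

\end{document}
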